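\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.06in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
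\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\symb}{symb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Quantization of Derived Intersections of Coisotropic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quantization, by $\BV_\infty$-operators on half-densities, of the derived intersection of two coisotropic submanifolds of an arbitrary Poisson manifold. The intersection need not be clean. We prove that it is quantizable whenever each of the two submanifolds either has vanishing second conormal cohomology or is the fixed locus of an anti-Poisson involution. The second alternative involves no cohomological hypothesis. It covers Lagrangian submanifolds, graphs of Poisson diffeomorphisms, unit spaces of Poisson groupoids, and the Lie--Poisson model of Behrend--Peddie--Xu. We then show that quantization fails in general: there are two coisotropic submanifolds of $\RR^9$ whose derived intersection carries no $\BV_\infty$-operator. Finally, a similar pair in $\RR^7$ has a $\BV_\infty$-operator but no self-adjoint one, so that self-adjointness changes the answer to the quantization problem.
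\end{abstract}

\maketitle

\section*{Introduction}

Behrend and Fantechi \cite{BF} discovered a Gerstenhaber bracket on the Tor algebra of two Lagrangian submanifolds. Baranovsky and Ginzburg \cite{BG} extended it to coisotropic subvarieties of a Poisson variety. They showed that suitable first order deformations of the two structure sheaves give a Batalin--Vilkovisky operator generating the bracket, and they expected a strong homotopy version of both structures at the level of complexes. For the bracket, this was supplied by Safronov and Melani--Safronov \cite{Saf,MS}: a derived intersection of coisotropics is $(-1)$-shifted Poisson.

The corresponding operator is a quantization in the sense of Behrend--Peddie--Xu \cite{BPX}. A $(-1)$-shifted derived Poisson structure on a graded manifold $\cM$ is a formal series $H=Q+\Pi_2+\Pi_3+\cdots$ of symmetric contravariant tensors, of degree $1$, with $\{H,H\}=0$. A quantization is a self-adjoint $\hbar$-differential operator $\Delta$ on half-densities, of degree $1$ and with symbol $H$, such that $\Delta^2=0$. Nondegenerate structures were quantized by Pridham \cite{Pr1,Pr2}. Degenerate ones may be obstructed \cite{KP}.

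Behrend--Peddie--Xu single out coisotropic intersections as an important class, and they quantize a toy model: the zero section and the graph of a $1$-cocycle in the dual of a Lie algebroid \cite[Theorem C]{BPX}. They also ask what becomes of the obstruction theory without self-adjointness \cite[\S3.2]{BPX}. This paper treats coisotropic intersections in arbitrary Poisson manifolds, and addresses that question along the way.

The conormal bundle $N^\vee C$ of a coisotropic submanifold $C$ is a Lie algebroid. We denote its cohomology by $H^\bullet(N^\vee C)$. We call $C$ a \emph{real form} if some neighborhood of $C$ has an anti-Poisson involution with fixed locus $C$. Our first main result is the following.

\begin{introthm}[Theorem~\ref{thm:A}]
Let $C_1$ and $C_2$ be closed coisotropic submanifolds of a Poisson manifold. Assume that each $C_i$ satisfies at least one of the following conditions:
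\begin{enumerate}
\item $H^2(N^\vee C_i)=0$;
\item $C_i$ is a real form.
\end{enumerate}
Then the derived intersection of $C_1$ and $C_2$ is quantizable.
\end{introthm}

Each hypothesis concerns one submanifold at a time. Neither refers to the intersection, which may be arbitrarily singular, or to its Poisson cohomology. The toy model of \cite{BPX} is an intersection of two real forms. So is the derived fixed locus of any Poisson diffeomorphism, and the self-intersection of the unit space of any Poisson groupoid (Corollary~\ref{cor:examples}).

The idea of the proof is to quantize the two submanifolds in different ways over one star product. The first becomes a representation $\rho$ of the star product on half-densities. The second becomes a square-zero element $\hat\Omega$, a quantum BFV charge, in an algebra obtained from the star product by adjoining ghosts. We then take
\[
\Delta=\rho(\hat\Omega).
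\]
The obstructions to $\rho$ lie in $H^2(N^\vee C_1)$, and those to $\hat\Omega$ lie in $H^2(N^\vee C_2)$. Self-adjointness confines them to odd orders in $\hbar$, and an anti-Poisson involution forces those of odd order to vanish. The main technical point is the case of a nontrivial normal bundle, whose transition functions do not act on the quantum ghosts.

Some hypothesis is needed, as our second main result shows.

\begin{introthm}[Theorem~\ref{thm:B}]
There is a Poisson structure on $\RR^9$, with coefficients of degree at most two, and two coisotropic submanifolds meeting in a double point, whose derived intersection admits no $\BV_\infty$-operator, self-adjoint or not.
\end{introthm}

A variant of this example separates the two notions of quantization.

\begin{introthm}[Theorem~\ref{thm:C}]
There are two coisotropic submanifolds of a Poisson structure on $\RR^7$ whose derived intersection admits a $\BV_\infty$-operator, but no self-adjoint one.
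\end{introthm}

Several ideas used here come from earlier work. BFV charges for coisotropic submanifolds are due to Stasheff, Herbig and Sch\"atz \cite{Sta,Her,Sch}, and their quantization was considered by Lyakhovich--Sharapov \cite{LS}. That $H^2(N^\vee C)$ obstructs the quantization of $C$ as a module goes back to Cattaneo--Felder \cite{CF} and Bordemann \cite{Bor}. Pairs of linear subspaces were treated by Calaque--Felder--Ferrario--Rossi \cite{CFFR}. Parity arguments were used by Cattaneo--Torossian for symmetric pairs \cite{CT}, and by Pridham in the nondegenerate case. Our counterexamples are built on the Poisson structures with which Willwacher \cite{Wil} showed that a point need not quantize to a character of the Kontsevich product. Theorems~B and~C differ from his result in that they concern all operators on the intersection, whether or not they come from a star product.

We work in the $C^\infty$ category and in the formalism of \cite{BPX}. We therefore construct the derived Poisson structure directly, and prove that it is well defined up to isomorphism. We do not carry out a comparison with the algebraic construction of \cite{MS}. The conditions of Theorem~A are sufficient, and we do not claim that they are necessary.

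\subsection*{Notation}
For a graded manifold $\cM$, let $\cP(\cM)=\Gamma(\hat ST_\cM)$, with its canonical Poisson bracket. The symmetric degree is called the \emph{weight}, and $\cP_{\ge n}$ is the ideal of elements of weight at least $n$.

Let $\cD(\cM)$ be the algebra of series $\Delta=\sum_n\hbar^n\Delta_n$, where $\Delta_n$ is a differential operator of order $\le n$ on half-densities. Write $\Delta\in F^m\cD$ if $\Delta_n=0$ for $n<m$. The sum of the $n$th principal symbols of the $\Delta_n$ defines a map $\symb\colon\cD\to\cP$ with kernel $\hbar\cD$. It sends $[-,-]_\hbar=\hbar^{-1}[-,-]$ to the Poisson bracket. The formal adjoint, extended by $\hbar^+=-\hbar$, is an anti-involution of $\cD$ with fixed part $\cD^+$. It is defined locally, so no orientations are needed. The symbol map has a section with values in $\cD^+$, which sends weight $n$ to $\hbar^n$ times an operator independent of $\hbar$ \cite[\S3.1]{BPX}.

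A \emph{$\BV_\infty$-operator} for $H$ is an element $\Delta\in F^1\cD$ of degree $1$ with $\symb\Delta=H$ and $\Delta^2=0$. It is a \emph{quantization} if $\Delta^+=\Delta$.

Let $\fu(\cM)$ be the degree zero part of $F^2\cD^+$, and let $\cU(\cM)=\exp(\hbar^{-1}\fu(\cM))$. This is a pro-unipotent group which acts on $\cD$ by conjugation and commutes with $+$. It lifts the gauge transformations $e^{\{K,-\}}$, where $K\in\cP_{\ge2}$ has degree zero. Two derived Poisson structures are \emph{isomorphic} if they differ by such a transformation and an isomorphism of graded manifolds. The existence of a $\BV_\infty$-operator, or of a quantization, thus depends only on the isomorphism class.

\section{Derived Intersections of Coisotropic Submanifolds}

Throughout, $(X,\pi)$ is a Poisson manifold. The cochain complex of the Lie algebroid $N^\vee C$ is $\Gamma(\Lambda^\bullet NC)$.

\subsection{BFV charges}\label{sec:bfv}

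Let $C\subset X$ be a closed coisotropic submanifold with tubular neighborhood $U$. Let $E\to U$ be the pullback of the normal bundle, and let $s$ be its tautological section. Put
\[
\cX=E[-1]\oplus E^\vee[1].
\]
In a local frame, functions on $\cX$ are generated over $C^\infty(U)$ by \emph{ghosts} $\xi_a$ of degree $-1$ and $\eta^a$ of degree $1$. We regard $s=s_a\eta^a$ as a function on $\cX$.

\begin{definition}
A \emph{ghost bracket} is a Poisson bracket of degree zero on $\cX$ such that $\{f,g\}\equiv\pi(df,dg)$ and $\{\eta^a,\xi_b\}\equiv\delta^a_b$ modulo the ideal $(\xi,\eta)$, for $f,g\in C^\infty(U)$. A \emph{charge} is a function $\Omega$ of degree $1$ with $\{\Omega,\Omega\}=0$ and $\Omega\equiv s$ modulo $(\xi)$.
\end{definition}

The next proposition is essentially in \cite{Sta,Her,Sch}. We recall the arguments, since we shall need them in the presence of an involution.

\begin{proposition}\label{pro:bfv}
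\begin{enumerate}
\item Ghost brackets exist. Any two are related by an automorphism of $\cX$ which fixes $\{\eta=0\}$ pointwise and takes charges to charges.
\item Charges exist. Any two are related by $e^{\{K,-\}}$, where $K\in(\eta)^2$ has degree zero.
\item Setting $\xi=0$ and restricting to $C$ defines a surjective chain map
\[
r\colon\big(C^\infty(\cX),\{\Omega,-\}\big)\to\Gamma(\Lambda^\bullet NC)
\]
with acyclic kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). For existence see \cite{Her,Sch}; it also follows from Section~\ref{sec:ghosts}. Use a connection on $E$ to lift vector fields from $U$. Give the ghosts \emph{ghost number} $1$, and the derivatives along them ghost number $-1$. A ghost bracket is the sum of $G=\sum_a\p_{\xi_a}\wedge\p_{\eta^a}$ and of terms of even, nonnegative ghost number. The operator $[G,-]$ is the de Rham differential along the fibers of $\cX\to U$, so its cohomology is $\Gamma(\Lambda^\bullet T_U)$.

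The lowest component of the difference of two ghost brackets is $[G,-]$-closed, by the Jacobi identity, and it has no part in $\Gamma(\Lambda^2T_U)$. Hence it equals $[G,v]$ for a vector field $v$ of degree zero and ghost number at least $2$. The flow of $v$ removes this component, and the process stops after finitely many steps. The coefficients of $v$ lie in both $(\xi)$ and $(\eta)$, which gives the remaining assertions.

(2) and (3). Filter by the number of $\eta$'s. The leading part of $\{\Omega,-\}$ is the Koszul differential $\iota_s=s_a\p_{\xi_a}$. Since $s$ is transverse to zero, an $\iota_s$-closed element is exact as soon as it is killed by $r$.

Start with $\Omega=s$. If $\{\Omega,\Omega\}\in(\eta)^l$, its leading term is $\iota_s$-closed by the Jacobi identity, and it contains $l-2$ factors $\xi$. For $l=2$ it vanishes on $C$, because $C$ is coisotropic. So it is always exact, and it can be removed by adding to $\Omega$ a term in $(\xi)^{l-1}(\eta)^l$.

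Similarly, the leading term of the difference of two charges is $\iota_sK$ with $K\in(\eta)^2$, and a gauge transformation removes it. Finally, $\{\Omega,-\}$ preserves the ideal $(\xi,s_a)=\ker r$ and induces the Lie algebroid differential on the quotient. The same successive approximation shows that $\ker r$ is acyclic.
\end{proof}

\subsection{Formal realizations}

Let $\cN$ be a closed coisotropic submanifold of a graded Poisson manifold $\cY$. By a \emph{formal map} we mean a morphism $\mu\colon C^\infty(\cY)\to\cP(\cN)$ whose weight zero part is the restriction to $\cN$. Through the formal exponential map of a connection on $\cY$, formal maps correspond to degree zero sections of $T_\cY|_\cN\otimes\hat S^{\ge1}T_\cN$. A \emph{realization} is a formal map which preserves the Poisson brackets. For $\cN=\cY$ this is the source map of the formal symplectic groupoid, cf.\ \cite{Kar}.

Let $\fc^j$ be the space of skew $j$-derivations of $C^\infty(\cY)$ with values in $\cP(\cN)$, taken along $\mu$. Let $d_\mu$ be given by the Chevalley--Eilenberg formula, for instance
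\[
(d_\mu v)(f,g)=\{\mu f,v(g)\}+\{v(f),\mu g\}-v(\{f,g\}).
\]
If $\mu$ is a realization, then $d_\mu^2=0$. Restricting the arguments to the ideal of $\cN$, and taking the weight zero part of the value, defines a map $r\colon\fc^\bullet\to\Gamma(\Lambda^\bullet N\cN)$.

\begin{proposition}\label{pro:real}
\begin{enumerate}
\item Realizations exist. Any two are related by $e^{\{K,-\}}$, where $K\in\cP_{\ge2}(\cN)$ has degree zero.
\item For a realization, $r$ is a surjective chain map with acyclic kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
The weight $n$ part of $\fc^j$ is $\Gamma(\Lambda^jT_\cY|_\cN\otimes S^nT_\cN)$. We have $d_\mu=\delta+(\text{terms not lowering the weight})$, where $\delta$ lowers the weight by one. The operator $\delta$ is the de Rham differential along the fibers of $T^\vee_\cN$, with $T_\cN\subset T_\cY|_\cN$ playing the role of the one-forms. Hence a $\delta$-closed element killed by $r$ is $\delta$-exact.

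(1). For a formal map $\mu$, the defect $R(f,g)=\{\mu f,\mu g\}-\mu\{f,g\}$ belongs to $\fc^2$. The Jacobi identity gives $d_\mu R=0$, so the lowest component $R_n$ is $\delta$-closed. Moreover $r(R)=0$, since $\cN\subset\cY$ and the zero section of $T^\vee_\cN$ are both coisotropic. Thus $R_n=-\delta v$ with $v$ of weight $n+1$. Changing $\mu$ by $v$ removes $R_n$, and the process converges.

If two realizations first differ in weight $n\ge1$, the leading term of their difference is a $\delta$-closed element of $\fc^1$. It equals $\delta K$ with $K$ of weight $n+1$, and a gauge transformation removes it.

(2). If $f$ vanishes on $\cN$, then the weight one part of $\mu f$ is the Hamiltonian vector field of $f$ along $\cN$. Hence $r$ is a chain map, and it is clearly onto. The lowest component of a cocycle in $\ker r$ has the form $\delta v$, with $v$ of positive weight. Subtracting $d_\mu v$ and iterating, we obtain a primitive in $\ker r$.
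\end{proof}

\subsection{The derived Poisson structure}

Let $C_1$ and $C_2$ be closed coisotropic submanifolds, and apply Section~\ref{sec:bfv} to $C=C_2$. The derived intersection is the dg manifold
\[
\cM=E[-1]|_{C_1\cap U},\qquad Q=\iota_s .
\]
We always regard it as a germ along $C_1\cap C_2$. It sits in $\cX$ as the locus over $C_1$ where $\eta=0$. This locus is coisotropic for every ghost bracket, since all functions of positive degree lie in $(\eta)$ and $C_1$ is coisotropic.

\begin{proposition}\label{pro:H}
Choose a ghost bracket, a charge $\Omega$, and a realization $\mu\colon C^\inf(\cX)\to\cP(\cM)$. Then
\[
H=\mu(\Omega)
\]
is a $(-1)$-shifted derived Poisson structure on $\cM$ whose weight one part is $Q$. Its isomorphism class does not depend on the choices.
\end{proposition}

\begin{proof}
We have $\{H,H\}=\mu\{\Omega,\Omega\}=0$. The element $\mu(\eta^a)$ lies in $\cP_{\ge1}$, with weight one part $\p_{\xi_a}$. Since $\Omega\equiv s$ modulo $(\eta)^2$, the weight one part of $H$ is $Q$.

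Two tubular neighborhoods give isomorphic pairs $(E,s)$ near $C_2$. A change of ghost bracket is absorbed by an automorphism of $\cX$ which fixes $\cM$, by Proposition~\ref{pro:bfv}(1). A change of charge replaces $H$ by $e^{\{\mu K,-\}}H$, and $\mu K\in\cP_{\ge2}$. A change of realization is a gauge transformation, by Proposition~\ref{pro:real}(1).
\end{proof}

\begin{example}\label{ex:toy}
Let $X=A^\vee$ for a Lie algebroid $A\to M$. Let $C_1$ be the zero section and $C_2$ the graph of a $1$-cocycle $\alpha$. We may take for $\cX$ the dual of the pullback Lie algebroid of $A$ along $A[1]\to M$, and for $\mu$ the map induced by the dual of its anchor. In a local frame of $A$, with fiber coordinates $y_a$ on $A^\vee$, anchor $\varrho^i_a$ and structure functions $c^d_{ab}$,
\[
\Omega=(y_a-\alpha_a)\eta^a-\tfrac12c^d_{ab}\eta^a\eta^b\xi_d,
\qquad
H=-\alpha_a\eta^a+\varrho^i_ap_i\eta^a-\tfrac12c^d_{ab}\eta^a\eta^b\xi_d .
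\]
Up to sign conventions, this is the structure $(A^\vee[-1],\iota_\alpha,\Pi_2)$ of \cite{BPX}. For $A=T_M$ and $\alpha=df$ it is the derived critical locus of $f$.
\end{example}

\section{Quantization of Coisotropic Submanifolds}

\subsection{Star products}

All star products $f\star g=\sum_n\hbar^nB_n(f,g)$ are unital and bidifferential, with $[f,g]_\star=\hbar\{f,g\}+\cdots$. We say that $\star$ is \emph{of Weyl type} if $B_n(f,g)=(-1)^nB_n(g,f)$. Equivalently, $f(\hbar)^+=f(-\hbar)$ defines an anti-involution. We write $\cA$ for the sheaf of algebras defined by $\star$.

\begin{theorem}[\cite{Kon,Dol,BDW}]\label{thm:K}
To a Poisson manifold with a torsion-free connection $\nabla$ there is associated a star product $\star_\nabla$ with the following properties.
\begin{enumerate}
\item It is of Weyl type.
\item It is natural for open embeddings preserving $\pi$ and $\nabla$. Replacing $\pi$ by $-\pi$ replaces $\hbar$ by $-\hbar$.
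\item Its equivalence class does not depend on $\nabla$.
\end{enumerate}
\end{theorem}

Property (1) reflects the symmetry of Kontsevich's weights under reflection of the upper half-plane. It survives globalization, because the construction of \cite{Dol} involves no choice other than $\nabla$. Property (3) is proved in \cite{BDW}.

\begin{lemma}\label{lem:even}
Two equivalent star products of Weyl type are related by an equivalence which is even in $\hbar$.
\end{lemma}

\begin{proof}
If $T$ is an equivalence, then so is $\bar T=T|_{\hbar\mapsto-\hbar}$. The automorphism $S=T^{-1}\bar T$ is unipotent, so it has a unique unipotent square root, which is again an automorphism. Since $\bar S=S^{-1}$, the equivalence $TS^{1/2}$ is even.
\end{proof}

Let $C$ be a real form with involution $\sigma$. We choose a tubular neighborhood on whose fibers $\sigma$ acts by $-1$, and a $\sigma$-invariant connection $\nabla$ on it. By Theorem~\ref{thm:K}(2),
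\[
\bar\sigma\colon f(\hbar)\longmapsto\sigma^*f(-\hbar)
\]
is an automorphism of $\star_\nabla$, and it commutes with $+$. We call such a star product \emph{adapted} to $C$.

\subsection{Representations on half-densities}

\begin{definition}
Let $\star$ be of Weyl type. A \emph{representation on $C$} is an $\RR[[\hbar]]$-algebra homomorphism $\rho\colon\cA\to\cD(C)$, given by differential operators, which commutes with $+$ and satisfies $\rho(f)\equiv f|_C$ modulo $F^1\cD$.
\end{definition}

Representations are local, so they restrict to open subsets. They can be composed with even equivalences of star products.

\begin{proposition}\label{pro:rep}
A representation on $C$ exists in each of the following cases:
\begin{enumerate}
\item $H^2(N^\vee C)=0$, and $\star$ is any star product of Weyl type;
\item $C$ is a real form, and $\star$ is adapted to $C$.
\end{enumerate}
\end{proposition}

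\begin{proof}
Identify $\cD(C)$ with $\cP(C)[[\hbar]]$ by means of a self-adjoint section of the symbol map. The product becomes a star product of Weyl type on $\cP(C)$. Choose a realization $\mu$ of $C\subset X$.

We use Hochschild cochains which are differential along $\mu$, that is, elements of the completed tensor product of $\cP(C)$ with the polydifferential operators on $X$. The Hochschild--Kostant--Rosenberg contraction can be chosen $C^\infty(X)$-linear, so it applies to these cochains. In particular, a symmetric $2$-cocycle is a coboundary, and a skew $2$-cocycle is a biderivation.

We construct $\rho=\mu+\hbar^2\rho_2+\hbar^4\rho_4+\cdots$ by induction. Any such series commutes with $+$. Its defect
\[
R(f,g)=\rho(f)\rho(g)-\rho(f\star g)=\sum_j\hbar^jR_j(f,g)
\]
therefore satisfies $R_j(f,g)=(-1)^jR_j(g,f)$. For $\rho=\mu$ we have $R_0=R_1=0$.

Assume that $R_j=0$ for $j<2k$, where $k\ge1$. By associativity, $R_{2k}$ is a Hochschild cocycle. It is symmetric, so a choice of $\rho_{2k}$ makes it vanish. Then $R_{2k+1}$ is a skew cocycle, hence an element of $\fc^2$. We have
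\[
[\rho f,\rho g]_\hbar-\rho[f,g]_\hbar=2\hbar^{2k}R_{2k+1}(f,g)+\cdots,
\]
and the Jacobi identity gives $d_\mu R_{2k+1}=0$. Adding $v\in\fc^1$ to $\rho_{2k}$ preserves the equation $R_{2k}=0$, and it changes $2R_{2k+1}$ by $d_\mu v$. By Proposition~\ref{pro:real}(2), the only obstruction to continuing is thus
\[
[r(R_{2k+1})]\in H^2(N^\vee C).
\]
This proves (1).

For (2), let $\bar\sigma$ act on $\cD(C)$ by $\hbar\mapsto-\hbar$. This is an automorphism, and it acts on symbols of weight $n$ by $(-1)^n$. We carry out the whole construction so that $\rho\bar\sigma=\bar\sigma\rho$.

The involutions of $C^\infty(X)$ and $\cP(C)$ are multiplicative and anti-Poisson. The induced involution of cochains therefore commutes with the Hochschild differential, and anticommutes with $\delta$ and $d_\mu$. In the proof of Proposition~\ref{pro:real}(1) we use an invariant connection. The defect of an equivariant formal map is anti-invariant, so each correction may be replaced by its invariant part. This gives an equivariant $\mu$.

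If $\rho$ is equivariant, then $R_j$ is multiplied by $(-1)^j$ under the involution. Hence $\rho_{2k}$ may be chosen invariant, and $R_{2k+1}$ is anti-invariant. But $\sigma$ acts by $-1$ on $NC$, so it acts trivially on $\Gamma(\Lambda^2NC)$. It follows that
\[
r(R_{2k+1})=0 .
\]
Thus $2R_{2k+1}=-d_\mu v$ for some $v$, which we may replace by its invariant part. This completes the induction.
\end{proof}

\subsection{Quantum ghosts}\label{sec:ghosts}

We return to the setting of Section~\ref{sec:bfv}, and fix a star product of Weyl type on $U$. We shall use the following standard fact.

\begin{lemma}\label{lem:fine}
Let $\cG\to\bar\cG$ be a surjection of sheaves of groups on a manifold. Suppose that its kernel is complete for a central filtration by subgroups normal in $\cG$. Suppose also that the successive quotients are sheaves of sections of vector bundles, on which $\cG$ acts by bundle automorphisms. Then every $\bar\cG$-valued $1$-cocycle lifts to $\cG$, and any two lifts are cohomologous through a cochain in the kernel.
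\end{lemma}

\begin{proof}
At each stage of the filtration, the error is a \v Cech cocycle of degree $2$, respectively $1$, with values in a vector bundle. A partition of unity provides a primitive.
\end{proof}

Let $k$ be the rank of $E$, and let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_k$. Put
\[
\MM=\cA\otimes\End\Lambda,\qquad\eta^a=\hbar\,\p_{\xi_a}.
\]
Let $\cW\subset\MM$ be the subalgebra generated by $\cA$, the $\xi_a$ and the $\eta^a$. Thus
\[
\cW=\bigoplus_{I,J}\hbar^{|J|}\cA\;\xi_I\p_\xi^J .
\]
Extend $+$ to $\MM$ by $\xi_a^+=\xi_a$ and $\p_{\xi_a}^+=-\p_{\xi_a}$. The quotient $\cW/\hbar\cW$ is the sheaf of functions on $U\times T^\vee_{\RR^k[-1]}$, with the product bracket.

A function $\gamma$ with values in $O(k)$ acts on $\Lambda$ by a matrix $\Lambda\gamma$. Since $\cA$ is noncommutative, $\gamma\mapsto\Lambda\gamma\in\MM$ is not multiplicative in general, and $\Lambda\gamma$ need not normalize $\cW$. To repair this, let $\cG$ be the sheaf of groups of those $g\in\MM$ of degree zero such that, for some $\gamma$,
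\[
g\equiv\Lambda\gamma\pmod{\hbar\MM},\qquad g^+g=\det\gamma,\qquad g\cW g^{-1}=\cW .
\]
Let $\fn$ be the sheaf of self-adjoint elements of degree zero in $\cW\cap\hbar^2\MM$. For a function $a$ with values in $\mathfrak{so}(k)$, put $\hat a=\sum a_{bc}\,\xi_b\p_{\xi_c}\in\MM$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item The kernel of $g\mapsto\gamma$ is $\exp(\hbar^{-1}\fn)$.
\item The element $\exp(t\hat a)$ belongs to $\cG$ and lies over $e^{ta}$. For constant $c\in O(k)$ we have $\Lambda c\in\cG$.
\end{enumerate}
In particular, $\cG$ is locally generated by elements of these three kinds, and $g\mapsto\gamma$ is a surjection of sheaves.
\end{lemma}

\begin{proof}
(1). Let $g\equiv1$, and put $Y=\log g\in\hbar\MM$. Then $Y^+=-Y$. The subalgebra $\cW$ is closed in $\MM$, so $\ad Y=\log\mathrm{Ad}\,g$ preserves it. Write $Y=\sum Y_{IJ}\,\xi_I\p_\xi^J$. The conditions $[Y,\xi_a]\in\cW$ say that $Y_{IJ}\in\hbar^{|J|-1}\cA$ for $|J|\ge1$. Hence $\hbar Y\in\fn$. The converse holds because $[\cW,\cW]\subset\hbar\cW$.

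(2). By $\exp(t\hat a)$ we mean the solution of $\dot g=\hat ag$ with $g(0)=1$. It exists because, at each order in $\hbar$, this is a pointwise linear inhomogeneous differential equation. Since $\hat a^+=-\hat a$, we have $g^+g=1$.

As $\hbar\hat a\in\cW$, the derivation $\ad\hat a$ preserves $\cW$. It acts pointwise on the successive quotients of the filtration $\cW\cap\hbar^n\MM$. So the equation $\dot w=[\hat a,w]$ can be solved within $\cW$, and $g$ normalizes $\cW$. The assertion about constants is clear.
\end{proof}

Choose a metric on $E$ and orthonormal frames, with transition functions $\gamma_{ij}$. The filtration of $\fn$ by the $\hbar^n\MM$ satisfies the hypotheses of Lemma~\ref{lem:fine}. So $(\gamma_{ij})$ lifts to a cocycle $(g_{ij})$ in $\cG$. Gluing copies of $\cW$ by conjugation with the $g_{ij}$, we obtain a sheaf of algebras $\cW_E$ with an anti-involution $+$.

By Lemma~\ref{lem:G}, conjugation by $g_{ij}$ acts on $\cW/\hbar\cW$ as the linear map $\gamma_{ij}$, composed with the flow of a vector field of ghost number at least $2$. Applying Lemma~\ref{lem:fine} to the group of such flows, we obtain an identification
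\[
\cW_E/\hbar\cW_E\cong C^\infty_\cX .
\]
On $\{\eta=0\}$ it agrees with the local identifications. The induced bracket is a ghost bracket. We again denote the quotient map by $\symb$. Every function on $\cX$ is the symbol of a global section of $\cW_E$, which we may take to be self-adjoint.

\begin{definition}
A \emph{quantum charge} for $C$ is a self-adjoint section $\hat\Omega$ of $\cW_E$, of degree $1$, such that $\hat\Omega^2=0$ and $\symb\hat\Omega$ is a charge.
\end{definition}

\begin{proposition}\label{pro:charge}
In each of the two cases of Proposition~\ref{pro:rep}, there is a choice of $(g_{ij})$ for which a quantum charge exists.
\end{proposition}

\begin{proof}
Let $\hat\Omega$ be a self-adjoint lift of a charge $\Omega$. Then $\hat\Omega^2\in\hbar^2\cW_E$ and $(\hat\Omega^2)^+=-\hat\Omega^2$. Since $+$ acts trivially on symbols, the leading order of $\hat\Omega^2$ is odd:
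\[
\hat\Omega^2=\hbar^{2k+1}\hat F,\qquad k\ge1 .
\]
As $[\hat\Omega,\hat\Omega^2]=0$, the symbol $F$ of $\hat F$ is a $\{\Omega,-\}$-cocycle of degree $2$.

Suppose that $F=\{\Omega,Z\}$, and let $\hat Z$ be a self-adjoint lift of $Z$. Then the square of $\hat\Omega-\hbar^{2k}\hat Z$ lies in $\hbar^{2k+3}\cW_E$. By Proposition~\ref{pro:bfv}(3), the only obstruction to continuing is thus $[r(F)]\in H^2(N^\vee C)$. This proves case (1).

In case (2), let $\bar\sigma$ act on $\MM$ through $\cA$. It is an automorphism which commutes with $+$ and preserves $\cW$ and $\cG$. It fixes $\xi_a$ and sends $\eta^a$ to $-\eta^a$. Take the cover, the frames and the partition of unity to be pulled back from $C$. Then the local lifts of Lemma~\ref{lem:G}(2) are invariant, and by averaging so are the corrections in Lemma~\ref{lem:fine}. Hence $\bar\sigma$ acts on $\cW_E$. It induces an anti-Poisson involution of $C^\infty(\cX)$.

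The function $s=s_a\eta^a$ is invariant to leading order, since both factors change sign. The involution anticommutes with $\iota_s$. So in the proof of Proposition~\ref{pro:bfv}(2) we may average the initial term and each correction, and we obtain an invariant charge $\Omega$.

Choose $\hat\Omega$ invariant. Then $\hat\Omega^2$ is invariant. Since $\bar\sigma(\hbar)=-\hbar$, the cocycle $F$ is anti-invariant. But $\bar\sigma$ acts trivially on $\Gamma(\Lambda^2NC)$, so $r(F)=0$. Therefore $F=\{\Omega,Z\}$ for some $Z$. We may replace $Z$ and $\hat Z$ by their invariant parts, and the induction continues.
\end{proof}

\section{Quantization of Derived Intersections}

\subsection{Existence of quantizations}

We now combine the two constructions.

\begin{theorem}\label{thm:glue}
Let $\star$ be a star product of Weyl type on $U$. Suppose that it has a representation $\rho$ on $C_1\cap U$, and that $C_2$ has a quantum charge $\hat\Omega$. Then the derived intersection of $C_1$ and $C_2$ is quantizable.
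\end{theorem}

\begin{proof}
In an orthonormal frame, half-densities on $\cM$ are half-densities on $C_1$ with values in $\Lambda$, and the transition functions are the $\Lambda\gamma_{ij}$. We write $\rho$ also for $\rho\otimes\mathrm{id}$, defined on $\MM$. It maps $\cW$ into $\cD(\cM)$ and commutes with $+$. We claim that
\begin{equation}\label{eq:claim}
\rho(g)\in\Lambda\gamma\cdot\cU(\cM)
\end{equation}
for every $g\in\cG$ lying over $\gamma$. Here $\gamma$ is restricted to $C_1$.

Bundle automorphisms normalize $\cU(\cM)$, so it suffices to check the generators of Lemma~\ref{lem:G}. Constants are clear, and so is the kernel, because $\rho(\fn)\subset\fu(\cM)$. For $g_t=\exp(t\hat a)$, put $u_t=(\Lambda e^{ta})^{-1}\rho(g_t)$. Then
\[
\dot u_t=\hbar^{-1}(\Lambda e^{ta})^{-1}K\,(\Lambda e^{ta})\,u_t,
\qquad
K=\sum\big(\rho(a_{bc})-a_{bc}|_{C_1}\big)\,\xi_b\eta^c .
\]
Both $\rho(a_{bc})-a_{bc}|_{C_1}$ and $\eta^c$ lie in $F^1\cD$. Moreover $K$ is self-adjoint, because $a$ is skew. So $K\in\fu(\cM)$ and $u_t\in\cU(\cM)$. This proves \eqref{eq:claim}.

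Thus $(\rho(g_{ij}))$ and $(\Lambda\gamma_{ij})$ are two lifts of the same cocycle, along a surjection with kernel $\cU(\cM)$. Filter $\fu(\cM)$ by the $F^n$, and refine by the order of differential operators. Lemma~\ref{lem:fine} then gives local sections $u_i$ of $\cU(\cM)$ with
\[
u_i\,\rho(g_{ij})=\Lambda\gamma_{ij}\,u_j .
\]
The maps $w\mapsto u_i\rho(w)u_i^{-1}$ therefore glue to an algebra homomorphism
\[
\rho_E\colon\cW_E\to\cD(\cM)
\]
which commutes with $+$.

On symbols, $\rho_E$ induces a Poisson map $\mu\colon C^\infty(\cX)\to\cP(\cM)$. Conjugation by $u_i$ is the identity modulo $F^1\cD$, so the weight zero part of $\mu$ is the restriction to $\cM$. Hence $\mu$ is a realization. Put
\[
\Delta=\rho_E(\hat\Omega).
\]
This operator is self-adjoint, has degree $1$ and squares to zero. Its symbol is $\mu(\Omega)$, where $\Omega=\symb\hat\Omega$, and $\Delta\in F^1\cD$ because $\mu(\Omega)\in\cP_{\ge1}$. By Proposition~\ref{pro:H}, $\mu(\Omega)$ is the derived Poisson structure of the intersection.
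\end{proof}

\begin{theorem}\label{thm:A}
Let $C_1$ and $C_2$ be closed coisotropic submanifolds of a Poisson manifold. Assume that each $C_i$ either satisfies $H^2(N^\vee C_i)=0$ or is a real form. Then their derived intersection is quantizable.
\end{theorem}

\begin{proof}
Choose a tubular neighborhood $U_i$ of $C_i$ and a torsion-free connection $\nabla_i$ on it. If $C_i$ is a real form, choose them so that $\star_{\nabla_i}$ is adapted.

By Proposition~\ref{pro:rep}, $\star_{\nabla_1}$ has a representation on $C_1$. By Proposition~\ref{pro:charge}, $C_2$ has a quantum charge for $\star_{\nabla_2}$. On $U_1\cap U_2$ the two star products are related by an even equivalence, by Theorem~\ref{thm:K} and Lemma~\ref{lem:even}. Since representations are local, we obtain a representation of $\star_{\nabla_2}$ on $C_1\cap U_2$. Now apply Theorem~\ref{thm:glue}.
\end{proof}

\begin{corollary}\label{cor:examples}
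The derived intersection of two closed coisotropic submanifolds is quantizable whenever each of them is of one of the following kinds:
\begin{enumerate}
\item a Lagrangian submanifold of a symplectic manifold;
\item the graph of a $1$-cocycle in the dual of a Lie algebroid;
\item the graph of a Poisson diffeomorphism, in $(Y,\pi)\times(Y,-\pi)$;
\item the unit space of a Poisson groupoid;
\item a hypersurface;
\item the regular zero level of an equivariant momentum map of a compact connected semisimple group.
\end{enumerate}
\end{corollary}

\begin{proof}
The first four are real forms. In (1), use $p\mapsto-p$ in a Weinstein neighborhood. In (2), use $y\mapsto2\alpha-y$, where $\alpha$ is the cocycle. In (3), use $(x,y)\mapsto(\varphi^{-1}y,\varphi x)$, where $\varphi$ is the diffeomorphism. In (4), use the inversion, which is anti-Poisson \cite{Wei} and acts by $-1$ on the normal bundle of the units.

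In (5), the conormal bundle has rank one. In (6), it is the action Lie algebroid of the Lie algebra $\fg$ of the group $G$, and its second cohomology is $H^2(\fg)\otimes C^\infty(C)^G=0$.
\end{proof}

\begin{remark}
The $g_{ij}$ glue the modules $\cA\otimes\Lambda$ into a locally free right $\cA$-module. On it, $\hbar^{-1}\hat\Omega$ deforms the Koszul differential, and so it resolves a deformation of $C^\infty(C_2)$. The operator $\hbar^{-1}\Delta$ is the differential of the tensor product of this resolution with the module $\rho$. At first order, this is the mechanism which produces the BV operator of \cite{BG}.
\end{remark}

\subsection{Non-quantizable intersections}

On $T^\vee_\RR$, with $\{p,q\}=1$, consider
\[
J_1=\tfrac12q^2,\qquad J_2=qp,\qquad J_3=\tfrac12p^2 .
\]
These functions span a Lie algebra $\fg\cong\mathfrak{sl}_2(\RR)$, with $\{J_i,J_j\}=f_{ij}^kJ_k$. Its quadratic Casimir is $\Psi(x)=x^ix_i=x_2^2-4x_1x_3$, and we raise indices with this form. Classically $\Psi(J)=0$. For the Weyl-ordered operators, on the other hand,
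\begin{equation}\label{eq:casimir}
\hat J^i\hat J_i=-\tfrac34\hbar^2 .
\end{equation}
Indeed, the left-hand side is a constant. Applied to the function $1$, it gives $\frac14\hbar^2-\hbar^2$.

Let $\fh$ be a Lie algebra with structure constants $h_{ab}^d$. Let $\phi\in\Lambda^2\fh^\vee$ be the exterior product of two characters of $\fh$. Equip $X=T^\vee_\RR\times\fg^\vee\times\fh^\vee$ with the Poisson structure whose nonzero brackets are
\[
\{p,q\}=1,\qquad\{x_i,x_j\}=f_{ij}^kx_k,\qquad\{y_a,y_b\}=h_{ab}^dy_d+\phi_{ab}\Psi(x).
\]
The factor $\fg^\vee\times\fh^\vee$ is Willwacher's Poisson manifold \cite{Wil}. The Jacobi identity holds because $\Psi$ is a Casimir and $\phi$ is a cocycle. Put
\[
C_1=\{p=x=y=0\},\qquad C_2=\{x+J=0,\ y=0\}.
\]
Both are coisotropic; for $C_2$ this uses $\Psi(J)=0$. They meet in the double point $q^2=0$.

The bundle $E$ is trivial, and we use the product ghost bracket. Denote the ghosts of the equations $s_i=x_i+J_i$ by $b_i,c^i$, and those of the $y_a$ by $\xi_a,\eta^a$. Put $\Phi=\frac12\phi_{ab}\eta^a\eta^b$, so that $\Phi^2=0$.

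\begin{lemma}\label{lem:example}
The derived intersection is $\cM=\RR\times\fg^\vee[-1]\times\fh^\vee[-1]$, with
\begin{equation}\label{eq:H}
H=J_ic^i-\tfrac12f_{ij}^kc^ic^jb_k-\tfrac12h_{ab}^d\eta^a\eta^b\xi_d+\Phi\,J^ib_i .
\end{equation}
Its Weyl quantization $\hat H$ satisfies $\hat H^2=-\frac34\hbar^3\Phi$.
\end{lemma}

\begin{proof}
Put
\[
\Omega_\fg=s_ic^i-\tfrac12f_{ij}^kc^ic^jb_k,\qquad
\Omega_\fh=y_a\eta^a-\tfrac12h_{ab}^d\eta^a\eta^b\xi_d,\qquad
K=(J^i-x^i)b_i .
\]
Then $\{\Omega_\fg,\Omega_\fg\}=\{\Omega_\fg,\Omega_\fh\}=0$ and $\{\Omega_\fh,\Omega_\fh\}=2\Phi\Psi(x)$. Since $K$ is $\fg$-invariant,
\[
\{\Omega_\fg,K\}=(J^i-x^i)s_i=-\Psi(x).
\]
Furthermore $\{\Omega_\fh,\Phi K\}=0$, because $\phi$ is a cocycle, and $\{\Phi K,\Phi K\}=0$, because $\Phi^2=0$. Hence $\Omega=\Omega_\fg+\Omega_\fh+\Phi K$ is a charge. The locus $x=y=0$ is a Poisson submanifold of $\cX$, and restriction to it is a realization. This gives \eqref{eq:H}.

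Weyl ordering identifies $\cD(\cM)$ with $\cP(\cM)[[\hbar]]$, equipped with the Moyal product. In the Moyal square of an odd element, only terms with an odd number of contractions survive. The single contractions give $\{H,H\}=0$. The only two terms of \eqref{eq:H} which admit three contractions with each other are $J_ic^i$ and $\Phi J^ib_i$, and no two terms admit more. Two of the three contractions are in the variables $(q,p)$, and the third pairs $c^i$ with $b_i$. They contribute $\hbar\,\Phi\,\hat J^i\hat J_i$, and we conclude by \eqref{eq:casimir}.
\end{proof}

Now let $\Delta$ be any $\BV_\infty$-operator for $H$ near $q=0$, with Weyl symbol $H+\hbar H_1+\hbar^2H_2+\cdots$. The coefficients of $\hbar^2$ and $\hbar^3$ in the equation $\Delta^2=0$ read
\begin{equation}\label{eq:two}
\{H,H_1\}=0,\qquad\{H,H_2\}+\tfrac12\{H_1,H_1\}=\tfrac34\Phi .
\end{equation}
We pass to Taylor series at $q=0$. Let $\fm$ be the ideal generated by $q,p,b,c,\xi$. Inspection of \eqref{eq:H} shows that $\{H,\fm\}\subset\fm$. The quotient map
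\[
\varepsilon\colon\cP(\cM)\to\Lambda^\bullet\fh^\vee
\]
is a chain map to the Chevalley--Eilenberg complex of $\fh$, and $\varepsilon(\Phi)=\phi$.

\begin{proposition}\label{pro:obstruction}
Assume that $[\phi]\neq0$ in $H^2(\fh)$.
\begin{enumerate}
\item The derived intersection has no quantization.
\item If moreover $H^2(\fh,\fh)=0$, then it has no $\BV_\infty$-operator.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). If $\Delta$ is self-adjoint, then $H_1=0$. Applying $\varepsilon$ to \eqref{eq:two} shows that $\phi$ is exact, a contradiction.

(2). It suffices to prove that $\varepsilon\{H_1,H_1\}$ is exact for every cocycle $H_1$ of degree $1$. Its class depends only on the cohomology class of $H_1$.

The quadratic functions $\{H,b_i\}$ generate the linear action of $\fg$ on the variables $(q,p)$, $b$ and $c$. This action commutes with the differential, and it is null-homotopic through the operators $\{b_i,-\}$. The space of Taylor series is a product of finite-dimensional $\fg$-modules. On the complement of the invariants, the Casimir operator is both invertible and null-homotopic, so this complement is acyclic. We may therefore assume that $H_1$ is $\fg$-invariant.

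There is no invariant linear combination of $q,p,b,c$. Hence
\[
H_1\equiv t+z\pmod{\fm^2},\qquad t=t_a\eta^a,\qquad z=z_{ab}^d\,\eta^a\eta^b\xi_d,
\]
and $\varepsilon\{H_1,H_1\}=2\{t,z\}$. Put $H_\fh=-\frac12h_{ab}^d\eta^a\eta^b\xi_d$. Modulo $\fm^2$, the equation $\{H,H_1\}=0$ says that $\{H_\fh,t\}=\{H_\fh,z\}=0$. Thus $z$ is a $2$-cocycle of $\fh$ with values in $\fh$. By hypothesis, $z=\{H_\fh,w\}$ for some $w=w_a^d\,\eta^a\xi_d$. Then $\{t,z\}=\pm\{H_\fh,\{t,w\}\}$ is exact.
\end{proof}

\begin{theorem}\label{thm:B}
Let $\fh=\fk\oplus\fk$, where $\fk$ is the nonabelian Lie algebra of dimension two. Let $\phi$ be the product of nonzero characters of the two summands. Then $X=\RR^9$, and the derived intersection of $C_1$ and $C_2$ admits no $\BV_\infty$-operator.
\end{theorem}

\begin{proof}
A nonzero character of $\fk$ spans $H^1(\fk)$, so $[\phi]\ne0$ by the K\"unneth formula. The Lie algebra $\fk$ has trivial center and only inner derivations. Since the Euler characteristic of its cochain complex is zero, $H^\bullet(\fk,\fk)=0$. By the K\"unneth formula again, $H^\bullet(\fh,\fh)=0$. Now apply Proposition~\ref{pro:obstruction}(2).
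\end{proof}

This choice of $\fh$ is also taken from \cite{Wil}.

\subsection{The role of self-adjointness}

Without the hypothesis $H^2(\fh,\fh)=0$, the term $\{H_1,H_1\}$ in \eqref{eq:two} can cancel the anomaly.

\begin{theorem}\label{thm:C}
Let $\fh=\RR^2$ be abelian, and let $\Phi=\eta^1\eta^2$. Then $X=\RR^7$, and the derived intersection of $C_1$ and $C_2$ admits a $\BV_\infty$-operator, but no self-adjoint one.
\end{theorem}

\begin{proof}
The second assertion is Proposition~\ref{pro:obstruction}(1). For the first, put
\[
H_1=\eta^1+\tfrac34\,\xi_1\Phi,\qquad\Delta=\hat H+\hbar\hat H_1 .
\]
Here $H$ does not involve the $\xi_a$, so at most one contraction is possible between $H$ and $H_1$. It vanishes, since $\Phi\,\p_{\eta^1}\Phi=0$. Hence $[\hat H,\hat H_1]=0$. At most two contractions are possible between $H_1$ and itself, so
\[
\hat H_1^2=\tfrac\hbar2\{H_1,H_1\}=\tfrac34\hbar\,\Phi .
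\]
By Lemma~\ref{lem:example}, $\Delta^2=-\frac34\hbar^3\Phi+\frac34\hbar^3\Phi=0$.
\end{proof}

\begin{remark}
The non-quantizable example of Khudaverdian--Peddie \cite{KP}, in the form given in \cite[\S3.4]{BPX}, is also of this kind. It has coordinates $\xi,\tau,z$ of degrees $-1,-1,-2$. With $R_\pm=\p_\xi\pm\xi\p_z$, its self-adjoint second order operator is $\Delta_2=R_+(\frac12-\tau\p_\tau)$, and $\Delta_2^2=\frac14\p_z$. The operators $R_+$ and $R_-$ anticommute, and $R_-^2=-\p_z$. Therefore $\hbar^2(\Delta_2+\frac12R_-)$ is a $\BV_\infty$-operator with the same symbol. The obstruction in that example thus disappears when self-adjointness is dropped, while the obstruction in Theorem~\ref{thm:B} persists.
\end{remark}

\end{document}
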